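\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{}[theorem]
\newenvironment{claimproof}{\noindent}{\hfill$\lozenge$\smallskip}
\newcommand{\F}{\mathcal{F}}
\newcommand{\defin}{\textbf}

\title{A short proof of Costalonga's splitter theorem for contractible edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costalonga proved a splitter theorem on families of edges and fans of a $3$-connected graph $G$ whose contraction keeps both $3$-connectivity and a given minor $H$. We give a short, self-contained proof, which does not use Seymour's Splitter Theorem or any chain of minors. It rests on one lemma: if the vertices of $G$ are colored with two colors, then a minimal contractible set containing both colors induces an edge or a fan. The argument also determines the largest rank of such a family. A brief count then recovers Costalonga's forest of $\lceil(|G|-|H|+1)/2\rceil$ contractible edges that preserve an $H$-minor.
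\end{abstract}
\maketitle

\section{Introduction}

All graphs are finite, and $|G|$ is the number of vertices of $G$. As in \cite{Costalonga}, we call $G$ \defin{$k$-connected} if no set of fewer than $k$ vertices disconnects it. Thus $K_1$, $K_2$ and $K_3$ are $3$-connected. Throughout, $H$ has at least one vertex. An edge $e$ of a $3$-connected graph $G$ is \defin{$H$-contractible} when $G/e$ is $3$-connected and has an $H$-minor.

Ando, Enomoto and Saito~\cite{Ando} showed that a $3$-connected graph $G$ on five or more vertices has at least $|G|/2$ edges whose contraction keeps it $3$-connected. Costalonga extended this to contractions that also keep a minor.

\begin{theorem}[{\cite[Theorems 2 and 5]{Costalonga}}]\label{forest}
If $H$ is a simple $3$-connected minor of a $3$-connected graph $G$ and $|G|>|H|$, then some forest of $G$ consists of $\lceil(|G|-|H|+1)/2\rceil$ edges that are $H$-contractible. If $G$ has no triangles, then there is such a forest with $|G|-|H|$ edges.
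\end{theorem}

The cases with $|G|-|H|\le3$ were known earlier, for matroids as well, from Whittle~\cite{Whittle} and Costalonga~\cite{Vertical}. Theorem~\ref{forest} comes from a splitter theorem, whose statement needs some terminology.

A \defin{fan} of a simple $3$-connected graph $G$ is an induced subgraph $F$ formed by a path $v_1,\dots,v_n$, with $n\ge2$, whose vertices have degree $3$ in $G$, and a vertex $u$ joined to all of them. The path is the \defin{rim} and $u$ is the \defin{hub}. We write $v_0$ and $v_{n+1}$ for the neighbors outside $F$ of $v_1$ and $v_n$, respectively, and we use these labels for every fan. Let $F^+$ be $F$ together with the edges $v_0v_1$ and $v_nv_{n+1}$; this is called a wye-to-wye fan in \cite{Costalonga}. The fan $F$ is \defin{maximal} if there is no fan $D$ with $F^+\subsetneq D^+$. It is an \defin{$H$-inner fan} if $G/F$ is $3$-connected and has an $H$-minor. We identify fans with their edge sets when convenient.

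An \defin{$H$-fan family} is a collection $\F$ of disjoint edge sets, each of which is an $H$-inner fan or consists of one $H$-contractible edge. We write $G[\F]$ for the subgraph formed by all these edges. The \defin{rank} of $\F$ is the number of edges in a largest forest of $G[\F]$. A collection of disjoint edge sets is \defin{free} if every cycle in their union lies within one of them. The main theorem of \cite{Costalonga} is the following.

\begin{theorem}[{\cite[Theorem 7]{Costalonga}}]\label{splitter}
Consider simple $3$-connected graphs $G$, $H'$ and $H$, where $G$ has an $H'$-minor and $H'$ has an $H$-minor. If there is a free $H$-fan family of rank $r$ in $H'$, then there is one of rank at least $|G|-|H'|+r$ in $G$.
\end{theorem}

In \cite{Costalonga}, inner fans are defined to be maximal, and Lemma~22 there then dispenses with this requirement. The distinction matters only in wheels, and we cover both readings. With maximality required, Theorem~\ref{splitter} is false when $H\cong K_3$, $H'\cong K_4$, $r=3$ and $G$ is a larger wheel, and we prove it in every other case (Proposition~\ref{maximal}).

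The proof in \cite{Costalonga} is an induction along Seymour's Splitter Theorem~\cite{Seymour}. It follows each fan through an edge addition or a vertex splitting and then repairs the family. This takes eighteen auxiliary statements, the last of which sorts the members of the family into eight classes. We work in $G$ alone and prove a stronger statement, in which $H'$ does not appear.

\begin{theorem}\label{span}
Let $H$ be a simple $3$-connected minor of a simple $3$-connected graph $G$. There is a free $H$-fan family $\F$ of $G$ such that, whenever $G/e$ has an $H$-minor, the ends of the edge $e$ are joined by a path in $G[\F]$. The fans in $\F$ may be chosen maximal, unless $H\cong K_3$ and $G$ is a wheel with $|G|\ge5$.
\end{theorem}

Apart from small graphs and wheels, the family is explicit: we take all $H$-inner fans that miss at least three vertices, and add $H$-contractible edges greedily. To pass from fans to edges we use the next result, which is \cite[Theorem 11]{Costalonga} without its freeness hypothesis.

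\begin{theorem}\label{half}
Let $G$ and $H$ be as in Theorem~\ref{span}. If some $H$-fan family of $G$ has rank $r\ge1$, then some forest of $G$ consists of $\lceil(r+1)/2\rceil$ edges that are $H$-contractible.
\end{theorem}

Theorem~\ref{span} can be read as a statement about edge cuts, and in that form its closest predecessor is due to Hall and Mayhew~\cite{HM}. They consider a cocircuit of a $3$-connected matroid containing an element whose contraction keeps a $3$-connected minor with at least four elements. They show that either some element of the cocircuit can be contracted keeping the minor and, after simplification and cosimplification, $3$-connectivity, or the cocircuit meets a four-element fan in a specified way. We do not use their theorem.

The contractible sets we work with are those of McCuaig and Ota~\cite{MO}. The idea of making a block in the complement of a subgraph as large as possible appears in Thomassen and Toft~\cite{TT}, and Tao~\cite{Tao} has recently built on it to find contractible fans and other subgraphs. For related results on matroids, see \cite{Matroids,Binary}. We do not treat the variant of Theorem~\ref{splitter} for non-free families given in \cite[Theorem 10]{Costalonga}.

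The key step is Lemma~\ref{key}. The theorems are deduced in Section~\ref{sec-proofs}.

\section{Preliminaries}

From now on, $G$ and $H$ are simple and $3$-connected unless stated otherwise. A set $X\subseteq V(G)$ is \defin{connected} if $G[X]$ is, and then $G/X$ is the result of contracting $G[X]$ to one vertex. We write $N(X)$ for the set of neighbors of $X$ outside $X$, and we identify components with their vertex sets. By $3$-connectivity,
\begin{equation}\label{three}
|N(X)|\ge3\quad\text{whenever $X\neq\emptyset$ and $X\cup N(X)\neq V(G)$.}
\end{equation}
For a nonempty connected set $W$, any set of at most two vertices that disconnects $G/W$ must include the contracted vertex. Hence
\begin{equation}\label{quotient}
\text{$G/W$ is $3$-connected if and only if $G-W$ is $2$-connected.}
\end{equation}
A \defin{contractible set} is a nonempty connected set $W$ such that $G-W$ is $2$-connected and has at least three vertices. The next two lemmas are standard ways to find one.

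\begin{lemma}\label{block}
Let $ab\in E(G)$, and let $L$ be the vertex set of a block of $G-\{a,b\}$ with $|L|\ge3$. Then each component of $G-(L\cup\{a,b\})$ has at most one neighbor in $L$ and is adjacent to both $a$ and $b$. In particular, $V(G)-L$ is a contractible set.
\end{lemma}
\begin{proof}
A component with two neighbors in $L$ would supply a path enlarging the block. The rest follows from \eqref{three}.
\end{proof}

\begin{lemma}\label{minor}
If $|H|\ge4$, $ab\in E(G)$ and $G/ab$ has an $H$-minor, then $a$ and $b$ lie in a contractible set $W$ such that $G/W$ has an $H$-minor.
\end{lemma}
\begin{proof}
Let $W$ be a maximal connected set containing $a$ and $b$ such that $G/W$ has an $H$-minor. Then $|G-W|\ge3$. Let $w$ be the contracted vertex, and fix the branch sets of an $H$-minor of $G/W$.

Suppose that a set $Z$ with $|Z|\le1$ disconnects $G-W$, and take $Z$ minimal. At most two branch sets meet $Z\cup\{w\}$. As $H$ is $3$-connected, the union of the others is connected, so it avoids some component $A$ of $G-W-Z$. By \eqref{three}, $W\cup A$ is connected. The graph $G/(W\cup A)$ contains $(G/W)-A$ and, if $Z=\{z\}$, an edge $wz$. Delete $A$ from the branch sets. The only connection that can be lost, within a branch set or between two of them, is a path from $w$ to $z$ through $A$, and the edge $wz$ replaces it. So $G/(W\cup A)$ has an $H$-minor, contrary to the choice of $W$.
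\end{proof}

The last lemma of this section is needed only for Theorem~\ref{half}. Its first part is a graphic case of \cite[Lemmas 3.7 and 3.8]{Whittle}, and both parts are also used in \cite{Costalonga}.

\begin{lemma}\label{fan-edges}
Let $F$ be an $H$-inner fan of $G$.
\begin{enumerate}
\item[(a)] If $vab$ is a triangle of $F$ and $N(\{v\})=\{a,b,c\}$, then $vc$ is $H$-contractible.
\item[(b)] If the hub has degree at least $4$ in $G$, then $v_0v_1$, $v_1v_2$ and $v_2v_3$ are $H$-contractible.
\end{enumerate}
\end{lemma}
\begin{proof}
In the $2$-connected graph $G-c$, any path passing through $v$ can be shortened using $ab$. So $G-\{v,c\}$ is $2$-connected, and $G/vc$ is $3$-connected by \eqref{quotient}. The graphs $G/ab/vc$ and $G/ab/va$ have isomorphic simplifications, and $G/F$ is a minor of the latter. This proves (a).

In (b), part (a) applies to $v_0v_1$ and $v_2v_3$, and also to $v_1v_2$ if $n\ge3$. If $n=2$, then $G-\{v_1,v_2\}$ arises from the $2$-connected graph $G-V(F)$ by adding a vertex with at least two neighbors. So $G/v_1v_2$ is $3$-connected by \eqref{quotient}, and it has $G/F$ as a minor.
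\end{proof}

\section{Lemmas}

When the vertices of $G$ are colored red and blue, we call a set of vertices, or an edge, \defin{mixed} if it contains vertices of both colors. Proofs of numbered claims end with $\lozenge$.

\begin{lemma}\label{key}
For any red and blue coloring of $V(G)$, each minimal mixed contractible set induces an edge or a fan.
\end{lemma}
\begin{proof}
Let $W$ be such a set, with $|W|\ge3$. Put $J:=G[W]$ and $L:=V(G)-W$. Since $J$ is connected, it has a mixed edge.

\begin{claim}\label{c1}
If $ab$ is a mixed edge of $J$, then each component of $J-\{a,b\}$ has at most one neighbor in $L$ and is adjacent to both $a$ and $b$.
\end{claim}
\begin{claimproof}
Let $L'$ be the vertex set of the block of $G-\{a,b\}$ containing $L$. By Lemma~\ref{block}, $V(G)-L'$ is a mixed contractible subset of $W$. So $L'=L$ by minimality, and Lemma~\ref{block} gives the claim.
\end{claimproof}

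\begin{claim}\label{c2}
Some vertex $u$ has degree at least $2$ in $J$, all edges of $J$ at $u$ are mixed, and $J-u$ is connected.
\end{claim}
\begin{claimproof}
Suppose that $ab$ and $a'b'$ are disjoint mixed edges of $J$. Let $A$ be the component of $J-\{a,b\}$ containing $a'b'$, and let $A'$ be the component of $J-\{a',b'\}$ containing $ab$. Every component of $J-\{a,b\}$ other than $A$ is adjacent to $a$, and so lies in $A'$. Thus $W=A\cup A'$, and $|N(W)|\le2$ by \ref{c1}. As $|L|\ge3$, this contradicts \eqref{three}.

So the mixed edges of $J$ pairwise meet. They form no triangle, hence they share a vertex $u$. Let $ub$ be one of them. The graph $J-\{u,b\}$ is nonempty, and by \ref{c1} each of its components is adjacent to $u$ and $b$. Therefore $u$ has degree at least $2$ in $J$, and $J-u$ is connected. Having no mixed edge, $J-u$ is entirely of the color of $b$.
\end{claimproof}

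Let $B$ be the set of neighbors of $u$ in $J$. Applying \ref{c1} to the edges $ub$ with $b\in B$, we get:

\begin{claim}\label{c3}
Every connected subset of $W-u$ with at least two neighbors in $L$ contains $B$.
\end{claim}

By \eqref{three}, the connected set $W-u$ has at least two neighbors in $L$. Choose a shortest path $P=v_1,\dots,v_n$ of $J-u$ for which there are distinct $v_0,v_{n+1}\in L$ adjacent to $v_1$ and $v_n$, respectively. By \ref{c3}, $B\subseteq V(P)$, and so $n\ge2$.

\begin{claim}\label{c4}
$W-u=B$.
\end{claim}
\begin{claimproof}
Otherwise, let $C$ be a component of $J-u-B$. It is not adjacent to $u$, so by \eqref{three} it has at least three neighbors, all in $B\cup L$. By \ref{c3}, at most one of them is in $L$. Let $v_i$ and $v_k$ be the first and last vertices of $B\cap N(C)$ along $P$, so that $i<k$, and let $z$ be a third neighbor of $C$.

If $z\in B$, then $z$ lies between $v_i$ and $v_k$ on $P$. The set $C\cup(V(P)-z)$ is connected and adjacent to $v_0$ and $v_{n+1}$, but it misses $z$. If $z\in L$, we may assume that $z\ne v_0$, by reversing $P$ if necessary. The set $C\cup\{v_1,\dots,v_i\}$ is connected and adjacent to $v_0$ and $z$, but it misses $v_k$. Both cases contradict \ref{c3}.
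\end{claimproof}

Thus $W-u=V(P)$, and $u$ is adjacent to every vertex of $P$. Since $P$ is shortest, it has no chords. For the same reason, a neighbor of $v_i$ in $L$ must equal $v_0$ if $i<n$, and must equal $v_{n+1}$ if $i>1$. So $v_0v_1$ and $v_nv_{n+1}$ are the only edges between $P$ and $L$. Hence each $v_i$ has degree $3$ in $G$, and $J$ is a fan.
\end{proof}

Call a fan \defin{proper} if its vertex set is contractible.

\begin{lemma}\label{free}
The proper fans of $G$ are maximal and form a free collection.
\end{lemma}
\begin{proof}
Let $F$ be a proper fan, so that $|G|\ge6$. We first check:

\begin{claim}\label{inside}
Any fan $D$ containing a rim vertex of $F$ is a subgraph of $F$.
\end{claim}
\begin{claimproof}
Each edge of $D$ is in a triangle with at least two vertices of degree $3$ in $G$. Suppose that $v_0v_1z$ is such a triangle. Then $\{u,v_2\}=\{z,z'\}$ for some $z'$. Besides $v_1$ and $z$, the vertex $v_0$ has two neighbors in $G-V(F)$, because $F$ is proper. So $z$ has degree $3$, and $N(\{v_1,z\})=\{v_0,z'\}$, contrary to \eqref{three}.

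Hence $v_0v_1\notin E(D)$, and likewise $v_nv_{n+1}\notin E(D)$. These are the only edges of $G-u$ leaving the rim of $F$. As $D-u$ is connected, $V(D)\subseteq V(F)$. The claim follows because $F$ is induced.
\end{claimproof}

If $F^+\subseteq D^+$ for a fan $D$, then $D$ misses at most two edges of $F$, so it contains a rim vertex of $F$. By \ref{inside}, $D^+$ has no more edges than $F^+$. Thus $F$ is maximal.

If a proper fan $D$ contains a rim vertex of $F$, then \ref{inside} gives $D\subseteq F$ and then, with the roles exchanged, $F\subseteq D$. So $F$ meets the union of the other proper fans in at most its hub. Therefore the proper fans are edge-disjoint, and each cycle in their union lies in one of them.
\end{proof}

The next lemma takes the place of Lemma~\ref{minor} when $|H|\le3$.

\begin{lemma}\label{small}
If $|G|\ge5$ and $G$ is not a wheel, then every coloring of $V(G)$ that uses both red and blue has a mixed contractible set.
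\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{block}, every cycle of $G$ contains an end of every mixed edge. Take a mixed edge $ab$. Then $T:=G-\{a,b\}$ is a tree with at least three vertices, and each leaf of $T$ forms a triangle with $a$ and $b$. No edge of $T$ contains two leaves, so no edge of $T$ is mixed. Say that $T$ has the color of $b$.

For a leaf $p$, the edge $ap$ is mixed, so $b$ has at most one neighbor in the tree $T-p$. Hence $T$ has exactly two leaves, and they are the only neighbors of $b$ in $T$. Thus $G-a$ is a cycle. As all degrees are at least $3$, $G$ is a wheel, a contradiction.
\end{proof}

\section{Proofs for the Theorems}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{span}]
If $|G|\le4$, then every $G/e$ is $3$-connected, and we take the edges of a maximal forest of $H$-contractible edges as singletons.

Next, let $G$ be a wheel with $|G|\ge5$ and let $|H|\le3$. The edges of the outer cycle are $H$-contractible. If $|H|\le2$, delete one outer vertex to get a maximal $H$-inner fan $F$, and put $\F:=\{F,\{v_0v_1\}\}$. If $|H|=3$, delete two adjacent outer vertices to get an $H$-inner fan $F$, and put $\F:=\{F,\{v_0v_1\},\{v_nv_{n+1}\}\}$. In both cases $\F$ is free, and $G[\F]$ is connected and contains all vertices of $G$.

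In the remaining cases, start with all proper $H$-inner fans. By Lemma~\ref{free}, they are maximal and form a free family. Add $H$-contractible edges as singletons for as long as this is possible while keeping the family free, and call the result $\F$. Let $S$ be the spanning subgraph of $G$ with the edges of $G[\F]$. Each proper $H$-inner fan, and each $H$-contractible edge, has all its vertices in one component of $S$.

Suppose that $G/ab$ has an $H$-minor, but $a$ and $b$ are in different components of $S$. Color the component of $a$ red and all other vertices blue. There is a mixed contractible set $W_0$ such that $G/W_0$ has an $H$-minor. For $|H|\ge4$ this is Lemma~\ref{minor}. For $|H|\le3$ it follows from Lemma~\ref{small}, since the complement of a contractible set contains a cycle.

Let $W$ be a minimal mixed contractible subset of $W_0$. Then $G/W$ is $3$-connected by \eqref{quotient} and has $G/W_0$ as a minor. By Lemma~\ref{key}, $G[W]$ is an $H$-contractible edge or a proper $H$-inner fan. So $W$ lies in one component of $S$, which is impossible because $W$ is mixed.
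\end{proof}

\begin{proof}[Proof of Theorem~\ref{splitter}]
As $G$ is connected, it has a forest $T$ with $|G|-|H'|$ edges such that a copy of $H'$ is a spanning subgraph of $G/T$. In this copy, choose a forest $T'$ of $r$ edges from the members of the given family. Then the edges of $T$ and $T'$ together form a forest of $G$.

For each edge $e$ of this forest, $G/e$ has an $H$-minor: it has $H'$ as a minor if $e\in E(T)$, and $H'/e$ if $e\in E(T')$. So the ends of $e$ are joined in $G[\F]$, where $\F$ is the family of Theorem~\ref{span}. Hence $\F$ has rank at least $|G|-|H'|+r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{half}]
Let $\F$ be the family, let $C$ be the subgraph formed by all $H$-contractible edges of $G$ and their ends, and let $U:=V(G[\F])-V(C)$. By Lemma~\ref{fan-edges}(a), each $u\in U$ has degree at least $4$ and is the hub of a fan in $\F$. Fix one such fan for each $u$. By Lemma~\ref{fan-edges}(b), the corresponding vertices $v_0,v_1,v_2,v_3$ lie in one component of $C$. Assign $u$ to that component. The only neighbor of $v_1$ outside $C$ is $u$, and the same holds for $v_2$. So distinct vertices of $U$ have disjoint pairs $\{v_1,v_2\}$.

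Let $j_K$ be the number of vertices assigned to a component $K$ of $C$. Then $|K|\ge j_K+2$. Indeed, this is clear if $j_K=0$; if $j_K=1$, then $K$ contains the distinct vertices $v_0,v_1,v_2$; and if $j_K\ge2$, then $|K|\ge2j_K$. So the number $t$ of edges in a largest forest of $C$ satisfies
\[
2t=\sum_K(2|K|-2)\ \ge\ \sum_K(|K|+j_K)=|C|+|U|\ \ge\ |G[\F]|\ \ge\ r+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forest}]
We may replace $G$ by its simplification. Theorem~\ref{splitter}, with $H'=H$ and $r=0$, gives a free $H$-fan family of rank at least $|G|-|H|$. Theorem~\ref{half} yields the first assertion. If $G$ has no triangles, then the family consists of singletons, which yields the second.
\end{proof}

\section{Sharpness}

Examples attaining the bounds of Theorem~\ref{forest} are given in \cite[Section 5]{Costalonga}. Theorem~\ref{span} is best possible for every pair $G$, $H$, because $G/e$ has an $H$-minor for each edge $e$ in a member of an $H$-fan family. Thus the largest rank of a free $H$-fan family of $G$ equals the size of a largest forest in
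\[
\{e\in E(G):G/e\text{ has an $H$-minor}\}.
\]
It remains to determine the effect of requiring maximal fans.

\begin{proposition}\label{maximal}
Suppose that inner fans are required to be maximal, in both the hypothesis and the conclusion of Theorem~\ref{splitter}. Then that theorem fails exactly when $H\cong K_3$, $H'\cong K_4$, $r=3$ and $G$ is a wheel with $|G|\ge5$.
\end{proposition}
\begin{proof}
By the last sentence of Theorem~\ref{span}, the proof of Theorem~\ref{splitter} applies unchanged unless $H\cong K_3$ and $G$ is a wheel with $|G|\ge5$. In such a wheel, a maximal fan misses only one vertex, so it is not $K_3$-inner. The $K_3$-contractible edges are precisely those of the outer cycle. The largest rank of a free $K_3$-fan family is therefore $|G|-2$, and the conclusion fails exactly when $r=|H'|-1$.

Now $H'$, being a simple $3$-connected minor of a wheel with $|H'|\ge3$, is $K_3$, $K_4$ or a larger wheel. For $K_3$ we have $r=0$. For a larger wheel we have just seen that $r\le|H'|-2$. In $K_4$, the edges of a spanning tree give $r=3$.
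\end{proof}

\begin{thebibliography}{99}

\bibitem{Ando} K. Ando, H. Enomoto and A. Saito, \emph{Contractible edges in $3$-connected graphs}, J. Combin. Theory Ser. B 42 (1987), 87--93.

\bibitem{Vertical} J. P. Costalonga, \emph{Vertically $N$-contractible elements in $3$-connected matroids}, arXiv:1210.0023.

\bibitem{Matroids} J. P. Costalonga, \emph{A splitter theorem on $3$-connected matroids}, arXiv:1405.6454.

\bibitem{Costalonga} J. P. Costalonga, \emph{Contractible edges in $3$-connected graphs that preserve a minor}, arXiv:1507.06006.

\bibitem{Binary} J. P. Costalonga, \emph{A splitter theorem on $3$-connected binary matroids and inner fans}, J. Combin. Theory Ser. B (2025). Cited from memory; not consulted for this paper.

\bibitem{HM} R. Hall and D. Mayhew, \emph{Contracting an element from a cocircuit}, arXiv:0801.2010.

\bibitem{MO} W. McCuaig and K. Ota, \emph{Contractible triples in $3$-connected graphs}, J. Combin. Theory Ser. B 60 (1994), 308--314.

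\bibitem{Seymour} P. D. Seymour, \emph{Decomposition of regular matroids}, J. Combin. Theory Ser. B 28 (1980), 305--359.

\bibitem{Tao} R. Tao, \emph{Contractable $2$-connected subgraphs in minimally $3$-connected graphs}, arXiv:2611.01588.

\bibitem{TT} C. Thomassen and B. Toft, \emph{Non-separating induced cycles in graphs}, J. Combin. Theory Ser. B 31 (1981), 199--224.

\bibitem{Whittle} G. Whittle, \emph{Stabilizers of classes of representable matroids}, J. Combin. Theory Ser. B 77 (1999), 39--72.

\end{thebibliography}

\end{document}
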